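# A short proof that the Urysohn space is generic and random

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershik proved that the completion of a generic metric on $\mathbb N$, or of a suitably random one, is the Urysohn space. The substantial step is to pass from approximate one-point extensions to exact isometries. We do this with a single recursion that maintains the inequality
$$|d(x_i,x_j)-d(y_i,y_j)|\le \tfrac1i+\tfrac1j .$$
No chosen point is ever corrected, and no errors are summed. The recursion gives universality, uniqueness and exact homogeneity at once, even for compact sets. The lemma behind it also gives genericity.

## 1. The theorem

Let $\mathcal R$ be the set of *distance matrices*, that is, pseudometrics $r=(r_{ij})$ on $\mathbb N=\{1,2,\dots\}$, with the topology of pointwise convergence. It is closed in $\mathbb R^{\mathbb N\times\mathbb N}$, so it is completely metrizable.

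Let $X_r$ be the completion of the metric quotient of $(\mathbb N,r)$, and let $u_i\in X_r$ be the image of $i$. Every nonempty Polish (complete separable) metric space is of the form $X_r$.

A real function $f$ on a pseudometric space is *Katětov* if
$$|f(z)-f(z')|\le d(z,z')\le f(z)+f(z')\qquad\text{for all }z,z'.$$
This says exactly that one can adjoin a point at distance $f(z)$ from each $z$ and still have a pseudometric space. Let $A_n(r)\subset\mathbb R^n$ be the set of Katětov functions on $(\{1,\dots,n\},r)$. Vershik calls these admissible vectors. We give $\mathbb R^n$ the maximum norm and write $\mathbf 1=(1,\dots,1)$.

The matrix $r$ is *universal* if, for every $n$, the columns $(r_{1m},\dots,r_{nm})$, $m\in\mathbb N$, are dense in $A_n(r)$. Requiring $m>n$ changes nothing, because $A_n(r)$ is closed under adding $t\mathbf 1$ for $t\ge0$ and so has no isolated points.

A Polish metric space is a *Urysohn space* if every Polish metric space embeds isometrically in it, and every isometry between two of its finite subsets extends to an isometry of the space onto itself.

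**Theorem.**

**(A) Identification.** A matrix $r$ is universal if and only if $X_r$ is a Urysohn space. Any two Urysohn spaces are isometric. Every isometry between compact subsets of a Urysohn space extends to an isometry of the space onto itself.

**(B) Genericity.** The universal matrices form a dense $G_\delta$ subset of $\mathcal R$. So do the *proper* universal matrices, those with $r_{ij}>0$ for $i\ne j$. In particular, a Urysohn space exists.

**(C) Randomness.** Let $r$ be a random element of $\mathcal R$, and let $\mathcal F_n=\sigma(r_{ij}:i,j\le n)$. Suppose that for every $N$ and every open box $B\subset\mathbb R^N$ with rational corners, almost surely
$$
B\cap A_N(r)\neq\emptyset\quad\Longrightarrow\quad
\sum_{n\ge N}\mathbb P\big((r_{1,n+1},\dots,r_{N,n+1})\in B\ \big|\ \mathcal F_n\big)=\infty. \tag{H}
$$
Then $r$ is almost surely universal, so $X_r$ is almost surely the Urysohn space.

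Parts (A), (B) and (C) contain Theorem 3 with Corollary 3, Theorem 1, and Theorem 7 of [V1], respectively. Together they form the statement that Vershik describes in [V2] as his main result. Section 6 checks that his random metrics satisfy (H). The classification of metric measure spaces in [V1] is a separate subject and is not treated here.

Existence and uniqueness of the Urysohn space are due to Urysohn [U], and homogeneity for compact sets is due to Huhunaišvili [Hu]. We reprove these results along the way. The only named theorems we use are Baire's theorem and Fatou's lemma.

## 2. Earlier proofs, and what is new

Part (B) is a Baire category argument and part (C) is a Borel–Cantelli argument. Most of the work lies in (A), for which I know three approaches.

1. **Vershik's proof** [V1] builds exact configurations as limits of successively corrected approximate ones, using an amalgamation lemma. It then runs back-and-forth arguments for homogeneity and uniqueness.

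2. **The standard proof**, the shortest I know in the literature, goes back to Urysohn and uses Katětov's extension formula [K]. It first shows that, in a complete space, approximate one-point extension implies exact one-point extension ([M, Theorem 3.4], [G, Theorem 1.2.7]). The exact point is the limit of a recursively built sequence, with an amalgamation at each step and summable step lengths. A second recursion, the back-and-forth, calls the first at every stage. The resulting map is then extended by continuity.

3. **Ben Yaacov's metric Fraïssé theory** [BY] avoids nested recursions by going back and forth with *approximate isometries*, or bi-Katětov functions (see also [Usp]). It first develops their composition, topology and strict refinement order. The general theory gives approximate homogeneity. Bryant, Nies and Tupper [BNT] obtain exact homogeneity from it by adding a Cauchy sequence construction as in item 2.

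Usvyatsov [Usv] treats genericity and randomness for bounded spaces through continuous logic, and quotes Urysohn's argument for uniqueness.

**What is new** is the proof of (A). We attach a fixed tolerance $\varepsilon_i$ to each matched pair of points. Katětov's formula, with these tolerances added, matches one more pair *without increasing any earlier tolerance*. This has three consequences.

- The approximate-to-exact lemma disappears, together with its recursion, its amalgams and its summable errors. What remains is one back-and-forth and one passage to the limit. The standard proof needs both of these in addition to that lemma.
- Exact homogeneity, for finite or compact sets, is the case in which the initial pairs have tolerance $0$.
- The same formula, with constant tolerance, writes the non-universal matrices as an explicit countable union of closed nowhere dense sets.

The idea of going back and forth with approximate data is already in [BY], and our list of pairs with tolerances can be viewed as a concrete approximate isometry. Here one inequality replaces that theory. I have not found this argument in the literature. I claim no novelty for the use of Baire's theorem or for the probabilistic argument in Section 6.

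## 3. Katětov's formula with tolerances

**Lemma.** Let $(y_i)_{i\in I}$ be a nonempty family of points in a pseudometric space $Y$. Let $a_i\in\mathbb R$ and $\varepsilon_i\ge0$ satisfy
$$
|a_i-a_j|-\varepsilon_i-\varepsilon_j\ \le\ d(y_i,y_j)\ \le\ a_i+a_j+\varepsilon_i+\varepsilon_j
\qquad(i,j\in I). \tag{1}
$$
Then there is a Katětov function $f$ on $Y$ with $|f(y_i)-a_i|\le\varepsilon_i$ for all $i$.

*Proof.* Put
$$f(z)=\inf_{i}\,\big(a_i+\varepsilon_i+d(y_i,z)\big).$$
By (1) with $j=i$, every term is nonnegative. So $f$ is finite, and it is $1$-Lipschitz because every term is. The right-hand inequality of (1) gives
$$d(z,z')\le\big(a_i+\varepsilon_i+d(y_i,z)\big)+\big(a_j+\varepsilon_j+d(y_j,z')\big),$$
so $d(z,z')\le f(z)+f(z')$. At $z=y_j$, the term $i=j$ equals $a_j+\varepsilon_j$, and every term is at least $a_j-\varepsilon_j$ by the left-hand inequality of (1). ∎

## 4. Proof of (A)

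If $r$ is universal, then $Y=X_r$ has the following property.

> **(E)** For every Katětov function $f$ on $Y$, every compact $C\subset Y$ and every $\varepsilon>0$, there is $y\in Y$ with $|d(y,c)-f(c)|\le\varepsilon$ for all $c\in C$.

Indeed, choose $n$ so that every point of $C$ is within $\varepsilon/3$ of one of $u_1,\dots,u_n$. By universality, some function $d(u_m,\cdot)$ is within $\varepsilon/3$ of $f$ at these $n$ points. Both functions are $1$-Lipschitz, so $y=u_m$ works.

**Proposition.** Let $X$ and $Y$ be Polish metric spaces, and let $Y$ satisfy (E). Let $K\subset X$ be nonempty and compact. Then every isometric embedding $\varphi:K\to Y$ extends to an isometric embedding $\Phi:X\to Y$. If $X$ also satisfies (E), then $\Phi$ can be chosen onto.

*Proof.* We construct pairs $(x_i,y_i)\in X\times Y$, indexed by the disjoint union $K\sqcup\mathbb N$, such that
$$
|d(x_i,x_j)-d(y_i,y_j)|\le\varepsilon_i+\varepsilon_j\qquad\text{for all }i,j. \tag{2}
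$$
Here $\varepsilon_k=0$ for $k\in K$, and $\varepsilon_n=1/n$ for $n\in\mathbb N$. We start with $(x_k,y_k)=(k,\varphi(k))$ for $k\in K$.

*The step.* Suppose that (2) holds on $I=K\sqcup\{1,\dots,n-1\}$, and let $x_n\in X$ be arbitrary. Put $a_i=d(x_n,x_i)$ for $i\in I$. Since
$$|a_i-a_j|\le d(x_i,x_j)\le a_i+a_j,$$
inequality (2) implies (1). Let $f$ be given by the Lemma. Apply (E) to $f$, the compact set $\{y_i:i\in I\}$ and $\varepsilon_n$, and call the resulting point $y_n$. Then for all $i\in I$,
$$|d(y_n,y_i)-d(x_n,x_i)|\le|d(y_n,y_i)-f(y_i)|+|f(y_i)-a_i|\le\varepsilon_n+\varepsilon_i .$$
So (2) persists. If $X$ satisfies (E), then by symmetry we may instead prescribe $y_n$ and find $x_n$.

*The recursion.* At the odd steps, let $x_n$ run through a countable dense subset of $X$, taking each value infinitely often. At the even steps, do the same with $y_n$ in $Y$ if $X$ satisfies (E), and otherwise take any $x_n$.

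*The limit.* Let $\Gamma\subset X\times Y$ consist of the graph of $\varphi$ together with all limits of subsequences of $(x_n,y_n)_{n\in\mathbb N}$. Since $\varepsilon_n\to0$, inequality (2) gives
$$d(x,x')=d(y,y')\qquad\text{for all }(x,y),(x',y')\in\Gamma.$$
So $\Gamma$ is the graph of a distance-preserving map $\Phi$ that extends $\varphi$.

Every $x\in X$ is the limit of a subsequence of $(x_n)$. By (2), the corresponding subsequence of $(y_n)$ is Cauchy, so it converges. Hence $\Phi$ is defined on all of $X$. If $X$ satisfies (E), the symmetric argument shows that $\Phi$ is onto. ∎

Let $r$ be universal and take $Y=X_r$ in the Proposition.

- With $K$ a single point, it shows that every Polish metric space embeds in $X_r$.
- With $X=X_r$, it shows that every isometry between compact subsets extends to an isometry of $X_r$ onto itself. So $X_r$ is a Urysohn space.
- With $K$ a single point and $X=X_s$ for another universal matrix $s$, it shows that $X_s$ and $X_r$ are isometric.

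Conversely, suppose that $X_r$ is a Urysohn space, and let $a\in A_n(r)$. Since every finite metric space embeds in $X_r$, there are points $v_1,\dots,v_n,v\in X_r$, not necessarily distinct, with $d(v_i,v_j)=r_{ij}$ and $d(v_i,v)=a_i$. By homogeneity, some isometry $J$ of $X_r$ sends each $v_i$ to $u_i$. Then $d(u_i,Jv)=a_i$, so
$$|r_{im}-a_i|\le d(u_m,Jv)\qquad(i\le n).$$
The right side can be made arbitrarily small by the choice of $m$. Thus $r$ is universal.

In particular, every Urysohn space is $X_r$ for a universal $r$, so any two are isometric. ∎

## 5. Proof of (B)

For $n\in\mathbb N$, $a\in\mathbb Q^n$ and rational $\varepsilon>0$, let $Z(n,a,\varepsilon)$ be the set of $r\in\mathcal R$ such that
$$
|a_i-a_j|-2\varepsilon\le r_{ij}\le a_i+a_j+2\varepsilon\quad(i,j\le n),
\qquad
\max_{i\le n}|r_{im}-a_i|\ge2\varepsilon\quad(m\in\mathbb N).
$$
These are countably many closed sets.

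*Every non-universal $r$ lies in one of them.* For some $n$ and some rational $\varepsilon>0$, there is $b\in A_n(r)$ at distance at least $3\varepsilon$ from every column. Choose $a\in\mathbb Q^n$ within $\varepsilon$ of $b$. Then $r\in Z(n,a,\varepsilon)$.

*Each of them is nowhere dense and contains no universal matrix.* Let $r\in Z=Z(n,a,\varepsilon)$. The Lemma gives a Katětov function $f$ on $(\mathbb N,r)$ with $|f(i)-a_i|\le\varepsilon$ for $i\le n$. The vector $(f(1),\dots,f(n))\in A_n(r)$ is at distance at least $\varepsilon$ from every column, so $r$ is not universal.

Now adjoin a point $*$ at distance $f(i)$ from each $i$. For $N\ge n$, let $r^N$ be the distance matrix of the sequence
$$1,\dots,N,\ *,\ N+1,\ N+2,\dots$$
Its column $N+1$ violates the last condition defining $Z$, so $r^N\notin Z$. Since $r^N\to r$, the set $Z$ has empty interior.

By Baire's theorem, the universal matrices form a dense $G_\delta$. To obtain the proper ones, remove also the closed sets $\{r:r_{ij}=0\}$ for $i\ne j$. These are nowhere dense, because one can add a small positive constant to all off-diagonal entries of a distance matrix. ∎

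## 6. Proof of (C)

This is Lévy's conditional Borel–Cantelli argument, which we give in full. Fix $N$ and a rational open box $B\subset\mathbb R^N$. For $n\ge N$, put
$$
E_n=\{(r_{1,n+1},\dots,r_{N,n+1})\in B\},\qquad
p_n=\mathbb P(E_n\mid\mathcal F_n),\qquad
W_n=\prod_{k=N}^{n-1}e^{p_k}\,1_{E_k^c}.
$$
Then $W_N=1$, the variable $W_n$ is $\mathcal F_n$-measurable, and
$$\mathbb E(W_{n+1}\mid\mathcal F_n)=W_n\,e^{p_n}(1-p_n)\le W_n .$$
So $\mathbb E W_n\le1$, and by Fatou's lemma the event $W_n\to\infty$ has probability zero. But $W_n\to\infty$ whenever $\sum p_n=\infty$ and no $E_n$ occurs.

Hence, by (H), almost surely $B$ contains a column if it meets $A_N(r)$. There are only countably many pairs $(N,B)$, so $r$ is almost surely universal. ∎

It remains to check that Vershik's random metrics satisfy (H). In both constructions below, $\gamma$ is a probability measure with full support on $[0,\infty)$.

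**The measures of [V1, Theorem 7].** The polyhedron $A_n(r)$ has recession cone $[0,\infty)\mathbf 1$. So it equals $M_n+[0,\infty)\mathbf 1$, where $M_n$ is the convex hull of its vertices. Given the first $n$ points, the next column is $b+t\mathbf 1$. Here $b$ has a law $\mu_n$ on $M_n$ that depends on those points, and $t$ is independent with law $\gamma$.

Vershik assumes that the projections of the $\mu_n$ to the first $N$ coordinates are positive on the open subsets of $A_N(r)$, uniformly in $n$. We need this only for large $n$, and only for open sets that meet $M_N$.

Suppose that $B$ contains a point $b^0+t_0\mathbf 1$ with $b^0\in M_N$ and $t_0\ge0$. It then contains the ball of radius $2\delta$ about this point for some $\delta>0$, so
$$
p_n\ \ge\ \gamma\big((t_0-\delta,t_0+\delta)\big)\cdot
\mu_n\Big\{b:\max_{i\le N}|b_i-b^0_i|<\delta\Big\}.
$$
By the assumption, the right side is bounded away from zero for large $n$. So (H) holds. If uniform positivity is assumed instead for the law of the whole new column, then (H) is immediate.

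**The explicit measure of [V2, §2.4].** For each new point $n$, draw $r_{1n}$ from $\gamma$. Then, for $k=2,\dots,n-1$ in turn, draw $r_{kn}$ uniformly from
$$\Big[\max_{i<k}|r_{ik}-r_{in}|,\ \min_{i<k}(r_{ik}+r_{in})\Big].$$
This interval is exactly the set of values that keep the column Katětov. It is nonempty by the Lemma with all $\varepsilon_i=0$.

For $n>N$, the first $N$ entries of column $n$ therefore have the form $g(t,s_2,\dots,s_N)$. Here $t\sim\gamma$ and the uniform variables $s_k\in[0,1]$ are independent of each other and of the past. The map
$$g:[0,\infty)\times[0,1]^{N-1}\to A_N(r)$$
is continuous and onto, and it depends only on $(r_{ij})_{i,j\le N}$. If $B$ meets $A_N(r)$, then $g^{-1}(B)$ is nonempty and open. So $p_n$ is positive and does not depend on $n$, and (H) holds.

## 7. A by-product

Because errors do not accumulate, the recursion also works when they do not tend to zero. Let $\delta>0$, and let $Y$ be a nonempty separable metric space that satisfies (E) only for finite sets $C$ and for the single value $\varepsilon=\delta$.

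Run the recursion of Section 4 between the Urysohn space and $Y$, with $K$ a single point and $\varepsilon_n=\delta$ for all $n$. It produces dense sequences $(x_n)$ and $(y_n)$ with
$$|d(x_m,x_n)-d(y_m,y_n)|\le2\delta\qquad\text{for all }m,n.$$
This is a correspondence of distortion at most $2\delta$ between dense subsets. Hence $Y$ is within Gromov–Hausdorff distance $\delta$ of the Urysohn space.
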